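\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator{\esinf}{ess\,inf}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}

\title[A short proof of the almost sure invariance principle]{A Short Proof of the Almost Sure Invariance Principle for Random Piecewise Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the fiberwise almost sure invariance principle of Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman and Vaienti, with error $O(n^{1/4}\log n)$. The Gaussian variables come from a weak limit of finite Skorokhod embeddings, and no limit theorem for reverse martingales is used.
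\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the almost sure invariance principle (ASIP) for random piecewise expanding maps. An ergodic transformation $\sigma$ of a probability space $(\Omega,\mathcal F,\mathbb P)$ selects maps $f_\omega\colon X\to X$ and observables $\psi_\omega\colon X\to\R$. For a fixed typical $\omega$, one wants to approximate the centered sums of $\psi_{\sigma^k\omega}\circ f_\omega^k$, where $f_\omega^k=f_{\sigma^{k-1}\omega}\circ\cdots\circ f_\omega$, by sums of independent Gaussian variables. Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman and Vaienti \cite{DFGV} did this with error $O(n^{1/4}\log^\epsilon n)$ for every $\epsilon>5/4$. Their work builds on Kifer's limit theorems \cite{Kifer}, Buzzi's setting \cite{Buzzi} and the ASIP for sequential systems in \cite{HNTV}.

The proof in \cite{DFGV} approximates the sums by a reverse martingale. It estimates the correlations of the conditional variances, applies Sprindzuk's theorem to them, and establishes linear growth of the variance. It then invokes the ASIP for reverse martingales of Cuny and Merlev\`ede \cite{CM}. That theorem rests in turn on the Scott--Huggins embedding of infinite reverse martingales \cite{SH} and on the Hanson--Russo estimates for Brownian increments \cite{HR}. Later martingale proofs, such as \cite{DH2,Su}, also go through \cite{CM} or \cite{SH}. A second approach adapts Gou\"ezel's spectral and blocking method \cite{GO}. It covers vector-valued observables \cite{DH1} and sequential systems \cite{DoH}, but loses a small power of $n$.

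Our proof uses none of these results. If $(D_k)$ are reverse martingale differences, then
\[
D_N/N,\quad D_{N-1}/(N-1),\quad\dots,\quad D_1/1
\]
are ordinary martingale differences, and the classical Skorokhod theorem embeds them in a Brownian motion. Because of the weights, the embedding times stay bounded in probability as $N$ grows. One maximal inequality and L\'evy's modulus of continuity then bound the error at all times $n\le N$ at once, by a random constant which is tight in $N$. Any weak limit of these finite couplings is the required coupling. The argument needs no blocks, conditional variance estimates or lower bound on the variance. Its only dynamical input is one decomposition lemma, applied twice.

Several ingredients are borrowed. The martingale--coboundary decomposition is Gordin's \cite{Gordin}. Using a second decomposition to control sums of squares is an idea of Korepanov, Kosloff and Melbourne \cite{KKM}, adapted to random towers in \cite{LSVW}. Comparing Skorokhod times with deterministic ones goes back to Strassen \cite{Strassen}. Weighting the differences and then summing by parts is the device of \cite{SH,CM}. Su's version of it \cite{Su}, which uses the continuity of Brownian paths directly, is the closest to ours. Finite Skorokhod embeddings are used in \cite{AM,LSVW} for rates in the \emph{weak} invariance principle, with a different coupling for each $N$. Our contribution is the estimate that is uniform in $N$, together with the passage to the limit. These replace the almost sure theory of reverse martingales.

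The error we obtain is $O(n^{1/4}\log n)$, and hypothesis (H3) of \cite{DFGV} turns out to be unnecessary. We make no attempt to optimize the rate. For stationary systems, smaller logarithmic factors \cite{CM} and much smaller powers of $n$ (see \cite{LW} and the references there) are known.

\section{Preliminaries and statement of the main result}

\subsection{Preliminaries}
Let $\sigma$ be an invertible, ergodic, measure-preserving transformation of $(\Omega,\mathcal F,\mathbb P)$. Let $(X,\mathcal B,m)$ be a probability space with a notion of variation $\var\colon L^1(m)\to[0,\infty]$, and put
\[
BV=\{g\in L^1(m):\var(g)<\infty\},\qquad \|g\|_{BV}=\var(g)+\|g\|_1.
\]
From the axioms (V1)--(V8) of \cite{DFGV} we retain only the following. The space $BV$ is a Banach space containing the constants, and there is $C$ such that, for $g,g'\in BV$,
\begin{equation}\label{V}
\|g\|_\infty\le C\|g\|_{BV},\qquad \|gg'\|_{BV}\le C\|g\|_{BV}\|g'\|_{BV},\qquad
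\var(1/g)\le\frac{\var(g)}{(\esinf g)^2},
\end{equation}
the last inequality being required when $\esinf g>0$.

Let $f_\omega\colon X\to X$ be nonsingular maps whose skew product $\tau(\omega,x)=(\sigma\omega,f_\omega x)$ is measurable. The transfer operators are defined by
\[
\int(\cL_\omega g)\,g'\,dm=\int g\,(g'\circ f_\omega)\,dm,\qquad g\in L^1(m),\ g'\in L^\infty(m),
\]
and $\cL_\omega^{(n)}=\cL_{\sigma^{n-1}\omega}\circ\cdots\circ\cL_\omega$. For a function $u$ on $\Omega\times X$ we write $u_\omega=u(\omega,\cdot)$. We assume the following, for $\omega$ in a set of full measure and with constants independent of $\omega$.
\begin{enumerate}
\item[(H1)] If $u$ is measurable and $u_\omega\in L^1(m)$ for a.e.\ $\omega$, then $(\omega,x)\mapsto(\cL_\omega u_\omega)(x)$ is measurable.
\item[(H2)] $\|\cL_\omega g\|_{BV}\le C\|g\|_{BV}$ for all $g\in BV$.
\item[(H4)] For each $a>0$ there are $n\ge1$ and $c>0$ such that $\esinf\cL_\omega^{(n)}g\ge c\|g\|_1$ whenever $g\ge0$ and $\var(g)\le a\|g\|_1$.
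\item[(H5)] There are $K,\lambda>0$ such that $\|\cL_\omega^{(n)}g\|_{BV}\le Ke^{-\lambda n}\|g\|_{BV}$ for all $n\ge0$ and all $g\in BV$ with $\int g\,dm=0$.
\end{enumerate}
The labels are those of \cite{DFGV}, and every family that is \emph{uniformly good} in the sense of that paper satisfies these conditions. The omitted hypothesis (H3) bounds $g\mapsto g\circ f_\omega$ on $BV$. Examples in one and several dimensions are given in \cite[Sections 2.2 and 2.3]{DFGV}.

Let $\cY$ be the space of measurable functions $u$ on $\Omega\times X$, modulo null sets, with
\[
\|u\|_{\cY}:=\essup_\omega\|u_\omega\|_{BV}<\infty .
\]
By \eqref{V}, $\cY$ is an algebra of bounded functions. It is complete: an absolutely convergent series converges in $BV$ on almost every fiber, and uniformly off a null set, so its sum is measurable. By (H1) and (H2), the formula $(\cL u)_{\sigma\omega}=\cL_\omega u_\omega$ defines a bounded operator on $\cY$. By (H5),
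\begin{equation}\label{decay}
\|\cL^nu\|_{\cY}\le Ke^{-\lambda n}\|u\|_{\cY}\qquad\text{if $\int u_\omega\,dm=0$ for a.e.\ $\omega$.}
\end{equation}

\subsection{The random invariant density}
The following is known \cite{Buzzi,DFGV}; we include its short proof.

\begin{lemma}\label{density}
There is a unique $h\in\cY$ such that $\cL h=h$ and $\int h_\omega\,dm=1$ for a.e.\ $\omega$. It is bounded below by a positive constant, and $1/h\in\cY$.
\end{lemma}

\begin{proof}
By \eqref{decay} applied to $\cL1-1$, the sequence $\cL^n1$ converges in $\cY$. Its limit $h$ is nonnegative, is fixed by $\cL$, and has fiber integrals $1$. Applying \eqref{decay} to the difference of two solutions gives uniqueness. Finally, (H4) with $a=\|h\|_{\cY}$ gives $h_{\sigma^n\omega}=\cL_\omega^{(n)}h_\omega\ge c$ for a.e.\ $\omega$. Hence $1/h\in\cY$ by \eqref{V}.
\end{proof}

Put $d\mu_\omega=h_\omega\,dm$ and $d\mu=h\,d(\mathbb P\times m)$. For bounded measurable $u$ put $Pu=\cL(hu)/h$. Then $P1=1$, the operator $P$ is bounded on $\cY$, and for a.e.\ $\omega$,
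\begin{equation}\label{dual}
\int u_\omega\,(g\circ f_\omega)\,d\mu_\omega=\int(Pu)_{\sigma\omega}\,g\,d\mu_{\sigma\omega},\qquad g\in L^\infty(m).
\end{equation}
Taking $u=1$ shows that $f_\omega$ maps $\mu_\omega$ to $\mu_{\sigma\omega}$, so $\tau$ preserves $\mu$. Call $u$ \emph{centered} if $\int u_\omega\,d\mu_\omega=0$ for a.e.\ $\omega$. It also follows from \eqref{dual} that $P$ preserves centered functions, and that
\begin{equation}\label{pull}
P\bigl(u\,(v\circ\tau)\bigr)=v\,Pu\qquad\text{for bounded measurable $u$ and $v$.}
\end{equation}

\subsection{Statement of the main result}
Given an observable $\psi\in\cY$, set
\[
\tilde\psi_\omega=\psi_\omega-\int\psi_\omega\,d\mu_\omega,\qquad
s_n^2(\omega)=\int\Bigl(\sum_{k=0}^{n-1}\tilde\psi_{\sigma^k\omega}\circ f_\omega^k\Bigr)^2d\mu_\omega .
\]

\begin{theorem}\label{main}
Under the assumptions above there is $\Sigma\ge0$ such that $s_n^2(\omega)/n\to\Sigma^2$ for a.e.\ $\omega$. Moreover:
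\begin{enumerate}
\item[(i)] $\Sigma=0$ if and only if $\tilde\psi=\phi-\phi\circ\tau$ for some $\phi\in L^2(\Omega\times X)$.
\item[(ii)] For a.e.\ $\omega$, an extension of $(X,\mathcal B,\mu_\omega)$ carries independent centered Gaussian variables $(Z_k)_{k\ge1}$ such that $n^{-1}\sum_{k=1}^n\E Z_k^2\to\Sigma^2$ and
\[
\max_{1\le k\le n}\Bigl|\sum_{i=1}^k\tilde\psi_{\sigma^i\omega}\circ f_\omega^i-\sum_{i=1}^kZ_i\Bigr|=O(n^{1/4}\log n)\quad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since $h$ is bounded above and below, $\mu$ and $\mathbb P\times m$ define the same space $L^2(\Omega\times X)$, and $\mu_\omega$ and $m$ have the same null sets. So the estimate in (ii) also holds $m$-almost surely, and Theorem~\ref{main} contains \cite[Theorem 1]{DFGV}. Part (ii) does not require $\Sigma>0$.
\end{remark}

\section{Construction of the reverse martingale differences}

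Integrable random variables $(D_k)$ are \emph{reverse martingale differences} if
\[
\E(D_k\mid D_{k+1},D_{k+2},\dots)=0\qquad\text{for all $k$.}
\]
In that case $D_N,D_{N-1},\dots,D_1$, read in this order, are ordinary martingale differences for every $N$.

\begin{lemma}\label{gordin}
Let $u$ be bounded and centered, with $Pu\in\cY$. Then $G=\sum_{n\ge1}P^nu$ converges in $\cY$. If $M$ is defined by
\[
u=M+G\circ\tau-G,
\]
then for a.e.\ $\omega$ the functions $M_{\sigma^k\omega}\circ f_\omega^k$, $k\ge0$, are uniformly bounded reverse martingale differences on $(X,\mu_\omega)$.
\end{lemma}

\begin{proof}
We have $P^{n+1}u=h^{-1}\cL^n(hPu)$, so the series converges by \eqref{decay}. Thus $M$ is bounded, and $PM=Pu+PG-G=0$ by \eqref{pull}. For bounded measurable $g$, \eqref{dual} now gives
\[
\int(M_{\sigma^k\omega}\circ f_\omega^k)\,(g\circ f_\omega^{k+1})\,d\mu_\omega
=\int M_{\sigma^k\omega}\,(g\circ f_{\sigma^k\omega})\,d\mu_{\sigma^k\omega}=0 .
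\]
This suffices, because all terms of the sequence after the $k$th are measurable with respect to $(f_\omega^{k+1})^{-1}\mathcal B$.
\end{proof}

We apply the lemma first to $\tilde\psi\in\cY$, and from now on reserve the letters $M$ and $G$ for the result:
\begin{equation}\label{first}
\tilde\psi=M+G\circ\tau-G .
\end{equation}
Put $q(\omega)=\int M_\omega^2\,d\mu_\omega$. Since $M=(\tilde\psi+G)-G\circ\tau$ and $P(\tilde\psi+G)=G$, identity \eqref{pull} gives
\[
P(M^2)=P\bigl((\tilde\psi+G)^2\bigr)-G^2\in\cY .
\]
Also $Pq=q\circ\sigma^{-1}\in\cY$. So the lemma applies to the bounded centered function $M^2-q$, and yields $M'$ and $G'$ with
\begin{equation}\label{second}
M^2-q=M'+G'\circ\tau-G' .
\end{equation}

\section{Skorokhod's theorem and consequences}

Besides Doob's $L^2$ inequality and basic facts about measures on Polish spaces, we use two textbook results. The first is the Skorokhod embedding of a finite martingale.

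\begin{theorem}[{\cite[Theorem A.1]{HH}}]\label{skor}
Let $y_1,\dots,y_N$ be mean zero martingale differences with finite fourth moments. On some probability space there are a standard Brownian motion $B$, a filtration $(\mathcal H_i)$ and random times $0=\theta_0\le\dots\le\theta_N$ with the following properties. The variables $\hat y_i=B(\theta_i)-B(\theta_{i-1})$ have the same joint law as the $y_i$, both $\hat y_i$ and $\theta_i$ are $\mathcal H_i$-measurable, and
\[
\E(\theta_i-\theta_{i-1}\mid\mathcal H_{i-1})=\E(\hat y_i^2\mid\mathcal H_{i-1}),\qquad
\E\bigl[(\theta_i-\theta_{i-1})^2\bigr]\le C_0\,\E y_i^4,
\]
where $C_0$ is an absolute constant.
\end{theorem}

The second is the easy half of L\'evy's modulus of continuity \cite[Theorem 1.12]{MP}. It says that for an absolute constant $C$, almost surely, $|B(t+\delta)-B(t)|\le C\sqrt{\delta\log(1/\delta)}$ for all sufficiently small $\delta$ and all $t\in[0,1-\delta]$. By continuity and scaling, it follows that for every $R>0$,
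\begin{equation}\label{levy}
\Lambda_R:=\sup\Bigl\{\frac{|B(s)-B(t)|}{\sqrt{\delta\log(e/\delta)}}:\ 0<\delta\le1,\ \ s,t\in[0,R],\ \ |s-t|\le R\delta\Bigr\}<\infty\quad\text{a.s.}
\end{equation}

Put $\ell_k=1+\log k$ and $\delta_k=k^{-3/2}\ell_k$. The sequence $(\delta_k)$ decreases from $\delta_1=1$. On $\R^N$ define the norm
\[
[x]=\max_{1\le k\le N}\frac1{\delta_k}\Bigl|\sum_{i=k}^N\frac{x_i}{i^2}\Bigr| .
\]
Part (b) of the next lemma is a form of the H\'ajek--R\'enyi inequality.

\begin{lemma}\label{max}
\textup{(a)} If $x_i=a_{i+1}-a_i$ for $1\le i\le N$, then $[x]\le2\max_i|a_i|$.

\textup{(b)} If $x_N,\dots,x_1$ are mean zero martingale differences, then $\E\bigl([x]^2\bigr)\le C_1\max_i\E x_i^2$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
For positive decreasing $(c_i)$, summation by parts gives
\[
\Bigl|\sum_{i=k}^Nc_i(a_i-a_{i+1})\Bigr|\le2c_k\max_i|a_i| .
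\]
For (a), take $c_i=i^{-2}\le\delta_i$. For (b), take $c_i=\delta_i$ and $a_i=\sum_{j=i}^Nx_j/(j^2\delta_j)$, with $a_{N+1}=0$. Then $[x]\le2\max_i|a_i|$, and Doob's inequality gives
\[
\E\max_ia_i^2\le4\sum_{j=1}^N\frac{\E x_j^2}{j\ell_j^2}.
\]
The series $\sum_j1/(j\ell_j^2)$ converges.
\end{proof}

\begin{proposition}\label{coupling}
Let $(D_k)$, $(D_k')$ and $(A_k)$, $k\ge1$, be uniformly bounded random variables on a probability space $(X,\mathcal B,\nu)$. Suppose that each of $(D_k)$ and $(D_k')$ is a sequence of reverse martingale differences, and that
\begin{equation}\label{squares}
D_k^2-\E D_k^2=D_k'+A_{k+1}-A_k .
\end{equation}
Then an extension of $(X,\mathcal B,\nu)$ carries independent centered Gaussian variables $Z_k$ such that $\E Z_k^2=\E D_k^2$ and
\[
\sum_{k=1}^n(D_k-Z_k)=O(n^{1/4}\log n)\quad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a coupling up to time $N$.}
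Apply Theorem~\ref{skor} to $D_N/N,\dots,D_1/1$, and number the times backwards as $0=T_{N+1}\le T_N\le\dots\le T_1$. Put $t_k=\sum_{i=k}^Ni^{-2}\,\E D_i^2$, so that $t_{N+1}=0$. For $1\le k\le N$ define
\[
\hat D_k=k\bigl(B(T_k)-B(T_{k+1})\bigr),\qquad
\hat Z_k=k\bigl(B(t_k)-B(t_{k+1})\bigr).
\]
Then $(\hat D_k)_{k\le N}$ has the law of $(D_k)_{k\le N}$. Since the $t_k$ are deterministic, the $\hat Z_k$ are independent centered Gaussian variables with variances $\E D_k^2$. Writing $\Delta_k=B(T_k)-B(t_k)$, we have for $n\le N$
\begin{equation}\label{parts}
\sum_{k=1}^n(\hat D_k-\hat Z_k)=\sum_{k=1}^nk(\Delta_k-\Delta_{k+1})=\sum_{k=1}^n\Delta_k-n\Delta_{n+1}.
\end{equation}

\emph{Step 2: an error bound independent of $N$.}
Put
\[
\xi_i=i^2(T_i-T_{i+1})-\hat D_i^2,\qquad \eta_i=\hat D_i^2-\E D_i^2,\qquad H=[\xi]+[\eta].
\]
Then $T_k-t_k=\sum_{i=k}^N(\xi_i+\eta_i)/i^2$, so $|T_k-t_k|\le H\delta_k$ for all $k$. By Theorem~\ref{skor}, $\xi_N,\dots,\xi_1$ are martingale differences with $\E\xi_i^2\le(C_0+1)\E D_i^4$. By \eqref{squares}, $\eta$ has the law of $(D_i'+A_{i+1}-A_i)_{i\le N}$. Lemma~\ref{max} therefore bounds $\E H^2$ independently of $N$. The time $t_1$ is also bounded independently of $N$.

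Given $\gamma>0$, we can thus choose $R$, and then $b$, both independent of $N$, such that the event
\[
\{H+t_1\le R\}\cap\{\Lambda_R\le b\}
\]
has probability at least $1-\gamma$. On this event $T_k,t_k\in[0,R]$ and $|T_k-t_k|\le R\delta_k$ for all $k$. Since $\log(e/\delta_k)\le\frac32\ell_k$, the definition \eqref{levy} gives
\[
|\Delta_k|\le b\sqrt{\delta_k\log(e/\delta_k)}\le2b\,k^{-3/4}\ell_k .
\]
Insert this in \eqref{parts}, using $\sum_{k\le n}k^{-3/4}\le4n^{1/4}$ and $\ell_{n+1}\le2\ell_n$. With probability at least $1-\gamma$,
\begin{equation}\label{bound}
\Bigl|\sum_{k=1}^n(\hat D_k-\hat Z_k)\Bigr|\le12b\,n^{1/4}\ell_n\qquad\text{for all $n\le N$.}
\end{equation}

\emph{Step 3: passage to the limit.}
Set $\hat D_k=\hat Z_k=0$ for $k>N$, and let $\pi_N$ be the law of $(\hat D,\hat Z)$ on $\R^\N\times\R^\N$ with the product topology. Each coordinate has bounded second moment, so $(\pi_N)$ is tight. Let $\pi$ be a weak limit point. By Step 1, its marginals are the law of $D=(D_k)_{k\ge1}$ and the product of the Gaussian laws $\mathcal N(0,\E D_k^2)$. The set
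\[
F_b=\Bigl\{(d,z):\ \Bigl|\sum_{k=1}^n(d_k-z_k)\Bigr|\le12b\,n^{1/4}\ell_n\ \text{ for all $n\ge1$}\Bigr\}
\]
is closed. By \eqref{bound}, $\pi_N(F_b)\ge1-\gamma$ for all $N$, and hence $\pi(F_b)\ge1-\gamma$. As $\gamma$ is arbitrary, $\pi$-almost every point lies in some $F_b$.

Finally, let $\kappa(d,\cdot)$ be a regular conditional law of $z$ given $d$ under $\pi$. Equip $X\times\R^\N$ with the measure $\nu(dx)\,\kappa(D(x),dz)$, and let $Z_k$ be the coordinate $z_k$. This is an extension of $(X,\mathcal B,\nu)$ on which $(D,Z)$ has law $\pi$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a typical $\omega$. With the functions from \eqref{first} and \eqref{second}, define on $(X,\mu_\omega)$
\[
D_k=M_{\sigma^k\omega}\circ f_\omega^k,\qquad
D_k'=M'_{\sigma^k\omega}\circ f_\omega^k,\qquad
A_k=G'_{\sigma^k\omega}\circ f_\omega^k .
\]
Then $\E D_k^2=q(\sigma^k\omega)$. Telescoping \eqref{first} gives, almost surely,
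\begin{equation}\label{tele}
\Bigl|\sum_{i=j}^k\tilde\psi_{\sigma^i\omega}\circ f_\omega^i-\sum_{i=j}^kD_i\Bigr|\le2\|G\|_\infty,\qquad0\le j\le k .
\end{equation}
The $D_k$ are orthogonal by Lemma~\ref{gordin}, so $s_n(\omega)$ differs from $\bigl(\sum_{k<n}q(\sigma^k\omega)\bigr)^{1/2}$ by at most $2\|G\|_\infty$. By Birkhoff's theorem, both $s_n^2(\omega)/n$ and $n^{-1}\sum_{k=1}^n\E D_k^2$ converge to
\[
\Sigma^2:=\int q\,d\mathbb P=\int M^2\,d\mu .
\]

(i) If $\Sigma=0$, then $M=0$, and \eqref{first} shows that we can take $\phi=-G$. Conversely, suppose $\tilde\psi=\phi-\phi\circ\tau$ with $\phi\in L^2(\mu)$. Then $M=(\phi+G)-(\phi+G)\circ\tau$. Orthogonality on each fiber and the invariance of $\mu$ give
\[
\sqrt n\,\Sigma=\Bigl\|\sum_{k=0}^{n-1}M\circ\tau^k\Bigr\|_{L^2(\mu)}\le2\|\phi+G\|_{L^2(\mu)}\qquad\text{for all $n$,}
\]
so $\Sigma=0$.

(ii) By Lemma~\ref{gordin} and \eqref{second}, the sequences $(D_k)$, $(D_k')$ and $(A_k)$ satisfy the hypotheses of Proposition~\ref{coupling}. That proposition and \eqref{tele} bound the error at time $k$ by a random constant times $k^{1/4}\ell_k$. Taking the maximum over $k\le n$ finishes the proof.
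\end{proof}

\begin{remark}
In Section 4 one may take $\delta_k=k^{-3/2}\ell_k^{\alpha}$ with $1/2<\alpha\le1$, since $\sum_j1/(j\ell_j^{2\alpha})$ still converges. Step 2 then gives $|\Delta_k|\le2b\,k^{-3/4}\ell_k^{(1+\alpha)/2}$. The limit $\pi$ does not depend on $\alpha$, so the same coupling has error $O(n^{1/4}\log^\epsilon n)$ for every $\epsilon>3/4$.
\end{remark}

\end{document}
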